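\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pf}[1]{\smallskip\noindent\textit{#1.}}
\newcommand{\done}{\hfill$\square$\medskip}
\title{Sharp Analysis of the L\'evy Scaling Test for Stock Index Returns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The mean absolute return and the central peak of the BUX index were reported to
scale as for a L\'evy law of index $\alpha=3/2$, although the rescaled
distributions do not collapse. For independent symmetric steps and $1<\alpha<2$
we determine how much collapse such scaling enforces. If the peak follows the
L\'evy power law with relative error $\eps$ over a wide enough finite range, the
density is within $L^1$ distance $C(\ln 1/\eps)^{-\alpha}$ of the L\'evy density.
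One moment gives the same bound for the smoothed density. The rate is optimal,
even when the peak and all moments below $\alpha$ scale together. The missing
information is carried by one product of amplitudes, whose excess over a
universal value measures the squared $L^2$ distance from the L\'evy law.
\end{abstract}

\section{Historical notes}

Bachelier\cite{bachelier} described prices by a Gaussian random walk in 1900, and
in 1963 Mandelbrot\cite{mandelbrot} proposed L\'evy stable steps instead. In 1995
Mantegna and Stanley\cite{ms} read the L\'evy index of the S\&P 500 from the decay
$P_n(0)\sim n^{-1/\alpha}$ of the density of the $n$-step return $Z_n$ at the
origin. Two years later Rotyis and Vattay\cite{rv} examined the Budapest index
BUX. They found $\av{|Z_n|}\sim n^{0.666}$ over three decades and
$P_n(0)\sim n^{-0.666}$, together with uncorrelated steps and a variance linear
in $n$. Both anomalous exponents point to $\alpha=3/2$, but the rescaled
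distributions did not fall on one curve. How far good power laws can coexist with
a bad collapse was left open.

Later work mostly goes from a model to its exponents $\xi_q$, defined by
$\av{|Z_n|^q}\sim n^{\xi_q}$. Nakao\cite{nakao} obtained
$\xi_q=\min(q/\alpha,1)$ for truncated L\'evy flights, which accounts for
$\xi_1=2/3$ alongside $\xi_2=1$. Related finite sample effects are studied in
Refs.~\cite{zamparo,kwapien}.

In the converse direction the closest results known to us are two theorems of
probability theory. Kesten\cite{kesten} proved that a symmetric walk is attracted
to a stable law of index $1<\alpha\le2$ if the expected number of visits to a
fixed interval up to time $n$ varies regularly with index $1-1/\alpha$.
Braverman, Mallows and Shepp\cite{bms} proved that the Gaussian is the only
symmetric law with $\av{|Z_n|}=\sqrt{2n/\pi}$ for all $n$, and that in general
the sequence $\av{|Z_n|}$ does not determine the law. These statements need
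infinitely many horizons and give no error bound. They do not cover a walk of
finite variance, whose anomalous scaling is approximate and has to end.

In this paper we prove a converse on a finite range of horizons, uniformly over
all symmetric step distributions, with the optimal dependence on the accuracy
(Theorems 1 and 2). We then identify the number which measures the remaining lack
of collapse (Theorem 3). The work is theoretical and uses no new data.

\section{The model}

The return $Z_n$ is a sum of $n$ independent, identically distributed, symmetric
steps. Skewed or drifting steps can be brought to this form by subtracting an
independent copy. We fix $1<\alpha<2$. Let $S$ be the stable variable with
characteristic function $y_*(u)=e^{-|u|^\alpha}$. Its density obeys
$L(x)\le C|x|^{-1-\alpha}$.

It is convenient to count the central peak as a statistic of order $-1$:
\begin{equation}
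M_q(m)=\av{|Z_m|^q}\quad(0<q<\alpha),\qquad M_{-1}(m)=P_m(0).
\end{equation}
Whenever the peak is used, $Z_m$ is assumed to have a continuous density $P_m$.
The corresponding values for $S$ are $s_q=\av{|S|^q}$ and $s_{-1}=L(0)$.

Let $0<\eps\le1/2$ and $R\ge1$, and let $n\ge2R$ be even. We say that the walk
\emph{passes test $q$} at $n$, with accuracy $\eps$, range $R$ and scale $a>0$, if
\begin{equation}\label{test}
\left|\frac{M_q(m)}{s_q\,a^q\,m^{q/\alpha}}-1\right|\le\eps
\qquad\text{for all even } m\in[n/R,\,nR].
\end{equation}
The scale is free, so this only says that the log-log plot stays close to a line
of slope $q/\alpha$. The rescaled return is $Y_m=Z_m/(am^{1/\alpha})$.

Put $dw=u^{-1-q}du$ on $(0,\infty)$ and, for $0<\operatorname{Re}z<2$,
\begin{equation}\label{I}
I(z)=\int_0^\infty\frac{1-\cos u}{u^{1+z}}\,du
=\frac{\pi}{2\Gamma(1+z)\sin(\pi z/2)} .
\end{equation}
For a symmetric variable with characteristic function $y\ge0$ the two kinds of
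statistics equal
\begin{equation}\label{fourier}
\frac1{I(q)}\int(1-y)\,dw\quad(q>0),\qquad \frac1\pi\int y\,dw\quad(q=-1).
\end{equation}
The standard facts on characteristic functions which we need are in
Ref.~\cite{feller}.

We measure the collapse in two ways. If $Y,Y'$ have characteristic functions
$y_Y,y_{Y'}$, let
\begin{equation}
d_q(Y,Y')^2=\int|y_Y-y_{Y'}|^2\,dw .
\end{equation}
Up to a factor $\sqrt\pi$, $d_{-1}$ is the $L^2$ distance of the densities and
$d_1$ is that of the distribution functions. Also let $V_h(Y,Y')$ be the $L^1$
distance between the densities of $Y+hG$ and $Y'+hG$, where $G$ is an independent
standard Gaussian. The parameter $h$ plays the role of a bin width.

The positive constants $C,c$ depend only on $\alpha$ and $q$, and $\asymp$ means
equality up to such constants.

\section{Scaling and collapse of returns}

A single power law controls the whole distribution.

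\head{Theorem 1} \textit{Let $q=-1$ or $0<q<\alpha$. There are $C,\gamma>0$,
depending only on $\alpha$ and $q$, such that every walk which passes test $q$
satisfies
\begin{equation}\label{main}
d_q(Y_n,S)\le C\Lambda^{-\alpha-1/2},\qquad
V_h(Y_n,S)\le Ch^{-(1+q)/2}\Lambda^{-\alpha}\quad(0<h\le1),
\end{equation}
where $\Lambda=\min\{\ln(1/\eps),R^\gamma\}$. For $q=-1$ no smoothing is needed:
$V_0(Y_n,S)\le C\Lambda^{-\alpha}$.}

\medskip
A range polynomial in $\ln(1/\eps)$ is thus enough to reach
$\Lambda=\ln(1/\eps)$. Neither a longer range nor further moments improve the rate.

\head{Theorem 2} \textit{For every sufficiently small $\eps$ there is a walk which
satisfies the inequality in (\ref{test}) for all $m\ge1$ and all
$q\in\{-1\}\cup(0,\alpha)$, with scales $a=a_q$, and for which
\begin{equation}\label{lower}
d_q(Y_n,Y')\ge c\,(\ln1/\eps)^{-\alpha-1/2},\qquad
V_h(Y_n,Y')\ge c\,(\ln1/\eps)^{-\alpha}
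\end{equation}
for all these $q$, all $n$ and $0\le h\le1$. Here $Y'$ may be any symmetric stable
variable, or the rescaled return $Y_{4n}$ of the same walk. If $m$, $n$ and $q$
are restricted to given finite sets, the steps can be chosen with finite moments
of all orders.}

\medskip
The walk in the last sentence has uncorrelated steps,
$\av{Z_n^2}=n\av{Z_1^2}$ and a Gaussian limit. For $\alpha=3/2$ it combines these
properties with $\xi_1=2/3$, the peak exponent $2/3$ and a lack of collapse, as
reported in Ref.~\cite{rv}. We prove Theorem 2 here and Theorem 1 in the next
section.

\pf{Proof of Theorem 2} We use one of L\'evy's semistable laws, familiar in
physics from the Weierstrass walk\cite{hsm}. Let $\tau$ be the smallest odd
multiple of $\pi\alpha/\ln4$ above $3\ln(1/\eps)$, and put $b=e^{2\pi/\tau}$. The
step has characteristic function $e^{-\Psi}$, where
\begin{equation}\label{weier}
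\Psi(u)=\frac{\ln b}{I(\alpha)}\sum_{j\in\mathbb Z}b^{-j\alpha}(1-\cos b^ju).
\end{equation}
Poisson summation in $\ln u$ gives, for $u>0$,
\begin{equation}\label{series}
\Psi(u)=u^\alpha\Big(1+\sum_{l\ne0}\lambda_l\,u^{il\tau}\Big),\qquad
\lambda_l=\frac{I(\alpha+il\tau)}{I(\alpha)} .
\end{equation}
By (\ref{I}) and Stirling's formula, $|\lambda_l|\asymp|l\tau|^{-\alpha-1/2}$.

We first check the power laws. Formula (\ref{fourier}) with $y=e^{-t\Psi}$ defines
$M_q(t)$ as an analytic function for $\operatorname{Re}t>0$. Since
$\Psi(bu)=b^\alpha\Psi(u)$, the function $\Phi(x)=e^{-qx/\alpha}M_q(e^x)$ has
period $2\pi\alpha/\tau$. Let $\Phi_l$ be its Fourier coefficients. On the lines
$\operatorname{Im}x=\pm\pi/3$ the mean of $|\Phi|$ is at most $4\Phi_0$. For $q>0$
this follows from $|1-e^{-z}|\le\min(2,|z|)\le4(1-e^{-|z|})$, valid for
$\operatorname{Re}z\ge0$. For $q=-1$ it follows from
$|M_{-1}(te^{\pm i\pi/3})|\le M_{-1}(t/2)$. Shifting the contour gives
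\[
|\Phi_l|\le4\Phi_0\,e^{-\pi|l|\tau/(3\alpha)}\le4\Phi_0\,e^{-|l|\tau/2}.
\]
Hence $|\Phi/\Phi_0-1|\le9e^{-\tau/2}\le\eps/2$ on the real axis. This is
(\ref{test}) with $s_qa_q^q=\Phi_0$. As $\Psi(u)/u^\alpha$ is uniformly close to 1,
comparison with stable laws in (\ref{fourier}) gives $1/2\le a_q\le2$.

Next we detect the lack of collapse. Fix a smooth nonzero $\chi\ge0$ supported in
$[1,2]$ and put $\mathcal T(f)=\int\chi(u)u^{-i\tau}f(u)\,du$. If $f$ is the
characteristic function of a symmetric stable law, integration by parts gives
$\mathcal T(f)=O(\tau^{-4})$, uniformly in the index and the scale. The variable
$Z_n/n^{1/\alpha}$ has characteristic function
$f_n(u)=\exp[-n\Psi(un^{-1/\alpha})]$. On $[1,2]$,
\[
f_n(u)=y_*(u)\Big(1-u^\alpha\sum_{l\ne0}\lambda_l\,n^{-il\tau/\alpha}u^{il\tau}\Big)
+O(\tau^{-2\alpha-1}).
\]
A term with $l\ne1$ contributes $O(|\lambda_l|/\tau)$ to $\mathcal T$. Since
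$2\alpha+1>\alpha+3/2$,
\[
\mathcal T(f_n)=-\lambda_1n^{-i\tau/\alpha}\int\chi\,u^\alpha y_*\,du
+O(\tau^{-\alpha-3/2}).
\]
By the choice of $\tau$ the leading term changes sign when $n$ is replaced by $4n$.
Thus $|\mathcal T(f_n-f)|\ge c\tau^{-\alpha-1/2}$, both for stable $f$ and for
$f=f_{4n}$. The Cauchy--Schwarz inequality gives the bound for $d_q$.

Moreover, $\mathcal T(f_n-f)$ is the integral of the difference of the two smoothed
densities against the function
\[
x\mapsto\int\chi(u)\,e^{h^2u^2/2}\,e^{i(ux-\tau\ln u)}\,du .
\]
The second derivative of the phase is at least $\tau/4$. By van der Corput's
lemma\cite{zygmund} this function is $O(\tau^{-1/2})$, uniformly in $x$ and in
$0\le h\le2$. So $V_h\ge c\tau^{-\alpha}$. Division of the variables by $a_q$
changes $d_q$ by a bounded factor and $h$ by a factor at most 2, and
(\ref{lower}) follows.

Finally, delete the terms $j>j_0$ from (\ref{weier}). The jumps are then bounded,
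so all moments are finite. As $j_0\to\infty$ the truncated sum increases to $\Psi$
uniformly, so each $M_q(m)$ and each $\mathcal T(f_n)$ converges to its value
above. A large $j_0$ proves the last assertion. \done

\section{Fourier analysis}

By (\ref{fourier}) the data are moments of the distribution of the \emph{values}
of the characteristic function. This induced measure was used in Ref.~\cite{bms}.
It does not say where the values are taken. Lemmas 1 and 2 remove this ambiguity
qualitatively; they are the counterpart of Refs.~\cite{kesten,bms} in our setting.

For the rate we test the data with polynomials, as in the Tauberian remainder
theory of Freud and Korevaar\cite{korevaar}. That method on its own resolves the
induced measure to order $1/\ln(1/\eps)$. The higher power in Theorem 1 comes from
the positivity of the return distribution. It bounds the unresolved part of the
error at one horizon by a small multiple of the error at a longer horizon
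(Lemma 4), and this inequality can be iterated.

\subsection*{Reduction}

We merge the steps in pairs and change the unit of price. Then the step has a
characteristic function $0\le\varphi\le1$, the scale is $a=1$, we have $n\ge R$,
and (\ref{test}) holds for all integers $m\in[n/R,nR]$. Put
\[
y_m(u)=\varphi(um^{-1/\alpha})^m,\qquad g_m=y_m-y_*,\qquad
E_m^2=\int g_m^2\,dw=d_q(Y_m,S)^2 .
\]
If $j$ is a positive integer and $m,jm\in[n/R,nR]$, then (\ref{test}) and
(\ref{fourier}) give
\begin{equation}\label{data}
\Big|\int(y_m^j-y_*^j)\,dw\Big|\le C\eps j,\qquad E_m^2\le\int|g_m|\,dw\le C.
\end{equation}
For the second bound use $|g_m|\le(1-y_m)+(1-y_*)$ if $q>0$, and
$|g_m|\le y_m+y_*$ if $q=-1$. Set
\[
k=\big\lfloor\min\{\tfrac14\ln(1/\eps),\,R^{1/4}\}\big\rfloor .
\]
We shall take $\gamma\le1/4$, so for bounded $k$ Theorem 1 follows from
(\ref{data}) and $V_h\le2$. From now on $k$ is large. All thresholds for $k$ are
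independent of the walk.

\subsection*{Qualitative collapse}

\head{Lemma 1} \textit{We have $1-y_n(u)\le C(|u|^\alpha+1/R)$. If $q=-1$, then
also $y_n(u)\le e^{-v}$ whenever $1\le v\le R/C$ and $|u|\ge Cv^{1/\alpha}$.}

\pf{Proof} Let $q>0$. From $1-\cos x\le2|x|^q$ and (\ref{test}) we get
$1-y_n(u)^j\le C|u|^qj^{q/\alpha}$ for integers $1\le j\le R$. If
$j|u|^\alpha\le c$, this gives $y_n(u)^j\ge1/2$ and so $1-y_n(u)\le1/j$. Take
$j=\lfloor\min(R,c|u|^{-\alpha})\rfloor$. When this is zero the claim is trivial.

Let $q=-1$. Put $\psi(u)=n[1-\varphi(un^{-1/\alpha})]$ and
$B_v=\{u\in\mathbb R:\psi(u)\le v\}$, and write $|\cdot|$ for Lebesgue measure.
The hypothesis gives
\[
\int_{\mathbb R}(1-\psi/n)^m\,du\asymp(n/m)^{1/\alpha}\qquad(n/R\le m\le nR).
\]
Let $i$ be a positive integer, $2i/R\le v\le R/2$ and $m=\lceil n/v\rceil$. The
integrand is at least $e^{-4}$ on $B_v$ and at most $e^{-1}$ outside it. The first
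fact gives $|B_v|\le Cv^{1/\alpha}$. The second, used at the horizon $im$, gives
$c(v/i)^{1/\alpha}\le|B_v|+Ce^{1-i}v^{1/\alpha}$. Fixing a large $i$ we obtain
$|B_v|\asymp v^{1/\alpha}$.

The function $\sqrt\psi$ is subadditive, being a multiple of the $L^2$ norm of
$e^{iuX}-1$ for the rescaled step $X$. So the $j$-fold sumset of $B=B_v$ satisfies
$jB\subset B_{j^2v}$. Since $2/\alpha<2$, we can fix an integer $j$ such that
\begin{equation}\label{small}
|jB|\le Cj^{2/\alpha}|B|<\tfrac12j^2|B|\qquad\text{for } 2i/R\le v\le R/(2j^2).
\end{equation}

We now use the projection argument of sumset theory\cite{ruzsa}. The set $B$ is
symmetric, contains 0, and is compact by the Riemann--Lebesgue lemma. Let
$r=\max B$ and let $\Pi$ be the projection onto $\mathbb R/2r\mathbb Z$. Raikov's
inequality\cite{raikov} states that $|A+A'|\ge\min(|A|+|A'|,2r)$ for nonempty
compact subsets of this circle. Hence $|\Pi(lB)|\ge\min(l|B|,2r)$. For $l\ge2$ the
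set $lB$ contains both $(l-1)B-r$ and $(l-1)B+r$. Every residue class which meets
$lB$ therefore has at least one more point in $lB$ than in $(l-1)B-r$. Integration
over the classes gives
\[
|lB|\ge|(l-1)B|+\min(l|B|,2r).
\]
If $j|B|\le2r$, summation up to $l=j$ contradicts (\ref{small}). Thus
$|B|\le2r<j|B|$, and $r\asymp v^{1/\alpha}$.

The compact set $\Pi(jB)$ now has full measure, so it is the whole circle. Each
$u\in[-r,r]$ is then $u'+2lr$ with $u'\in jB$ and an integer $l$, $|2l|\le j+1$.
Hence $u\in(2j+1)B$. We have shown that $\psi\le(2j+1)^2v$ on $[-r,r]$, while
$\psi>v$ outside this interval. Both claims follow from
$1-\psi\le y_n\le e^{-\psi}$; for the first one take $v=C(|u|^\alpha+1/R)$ when
$|u|\le1$. \done

\head{Lemma 2} \textit{For every $U<\infty$, $\sup_{|u|\le U}|g_n(u)|\to0$ as
$k\to\infty$, uniformly over the walks. For $q=-1$ one may take $U=\infty$.}

\pf{Proof} Take any sequence of walks with $k\to\infty$. Lemma 1 and the
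truncation inequality
\begin{equation}\label{trunc}
\Pr(|Y_n|>x)\le x\int_0^{2/x}(1-y_n)\,du
\end{equation}
show that the variables $Y_n$ are tight. Along a subsequence $y_n\to y$ locally
uniformly, and it suffices to show that $y=y_*$. Since $n\ge R\to\infty$, the limit
is infinitely divisible, so $y>0$. Also $1-y\le C|u|^\alpha$, so its tail is
$O(x^{-\alpha})$. Its first absolute moment is therefore finite and $y$ is of
class $C^1$.

By (\ref{data}), $\int f(y_n)\,dw\to\int f(y_*)\,dw$ when $f(s)$ is $s(1-s)$ times
a polynomial. Uniform approximation of $f(s)/[s(1-s)]$ extends this to continuous
$f$ with compact support in $(0,1)$. For such $f$, Lemma 1 shows that $f(y_n)$
eventually vanishes outside a fixed set of finite $w$-measure. This set is
$[u_1,\infty)$ if $q>0$ and $(0,u_2]$ if $q=-1$, for some $u_1,u_2>0$. Dominated
convergence gives $\int f(y)\,dw=\int f(y_*)\,dw$. So $y$ and $y_*$ map $w$ to the
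same measure $\rho$ on $(0,1)$, and $\rho$ has a positive continuous density.

Suppose that $y'(u_0)=0$ and $y(u_0)<1$. Then
$w\{|y-y(u_0)|\le t\}/t\to\infty$ as $t\to0$, which contradicts the local
boundedness of the density of $\rho$. If $y(u)=1$ for some $u>0$, then $y$ is
periodic. It is not constant because $\rho\ne0$, so its minimum would be such a
point $u_0$. Therefore $y<1$ and $y'\ne0$ on $(0,\infty)$, and $y$ is strictly
decreasing there. It follows that $w([u,\infty))=\rho((0,y(u)])$ if $q>0$, and
$w((0,u])=\rho([y(u),1))$ if $q=-1$. The same identities hold for $y_*$, so
$y=y_*$. For $q=-1$ the second part of Lemma 1 makes the convergence uniform on
the whole line. \done

Call an integer $m$ \emph{central} if $n/\sqrt R\le m\le n\sqrt R$. Both lemmas
apply at every central $m$, with $\sqrt R$ in place of $R$. In particular
(\ref{trunc}) gives
\begin{equation}\label{tail}
\Pr(|Y_m|>x)\le Cx^{-\alpha}\qquad(0<x\le R^{1/4}).
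\end{equation}
We may also assume that $|g_m|\le1/10$ on $[0,1]$, and on the whole line if $q=-1$.

\subsection*{Comparison of horizons}

\head{Lemma 3} \textit{There is an integer $K_0$ such that, with
$J=[K_0^{-1/\alpha},(2K_0)^{1/\alpha}]$ and $m'=\lfloor m/K_0\rfloor$,
\begin{equation}\label{ends}
E_m^2\le\int_Jg_m^2\,dw+\tfrac1{16}\max\{E_{K_0m}^2,E_{m'}^2\}
\end{equation}
whenever $m'$ and $K_0m$ are central.}

\pf{Proof} Let $K$ be a positive integer with $Km$ central. Then
$y_m(u)=y_{Km}(K^{1/\alpha}u)^{1/K}$, and $y_*$ obeys the same relation. On $[0,1]$
both $y_{Km}$ and $y_*$ are at least $1/4$. Hence
\begin{equation}\label{low}
|g_m(u)|\le\frac4K\,|g_{Km}(K^{1/\alpha}u)|\qquad(|u|\le K^{-1/\alpha}).
\end{equation}
The part of $E_m^2$ to the left of $J$ is thus at most
$16K_0^{-2+q/\alpha}E_{K_0m}^2$.

Put $t=m/m'\in[K_0,2K_0]$. Then $g_m(t^{1/\alpha}u)=y_{m'}(u)^t-y_*(u)^t$, and
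$y_*(u)\le1/2$ for $u\ge1$. By convexity, $|s^t-s_*^t|\le2|s-s_*|$ for
$0\le s\le1$ and $0\le s_*\le1/2$. For $q>0$ the part to the right of $J$ is
therefore at most $4t^{-q/\alpha}E_{m'}^2$. For $q=-1$ we also have
$y_{m'}\le1/2$ on $[1,\infty)$, and the mean value theorem gives the bound
$t^{2+1/\alpha}4^{1-t}E_{m'}^2$. All these factors tend to zero as
$K_0\to\infty$. \done

\head{Lemma 4} \textit{Let $K\ge2$ be an integer and let $k$ exceed a threshold
depending on $K$. If $m$ and $Km$ are central, then
\begin{equation}\label{mid}
\int_Jg_m^2\,dw\le\tfrac12E_m^2+CK^{-2}E_{Km}^2+CK\,k^{-2\alpha-1},
\end{equation}
with $C$ independent of $K$.}

\pf{Proof} Fix a smooth $0\le\chi\le1$ which equals 1 on $J$ and is supported in a
compact interval $J'\subset(0,\infty)$. Let $\mu,\mu_*$ be the laws of $Y_m$ and
$S$. Write $g_m=g^\flat+g^\sharp$, where $g^\flat$ and $g^\sharp$ are the Fourier
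transforms of $\mu-\mu_*$ restricted to $|x|\le k$ and to $|x|>k$.

\emph{Step 1: uniform bounds.} By (\ref{tail}),
$\|g^\sharp\|_\infty\le Ck^{-\alpha}$ and
$\int_{|x|\le k}|x|^{(1+\alpha)/2}d(\mu+\mu_*)\le C$. So the derivative of
$g^\flat$ is H\"older continuous of order $(\alpha-1)/2$, with a bounded constant.
By Lemma 2, $g^\flat\to0$ uniformly on $J'$. Interpolation between these two facts,
together with $\alpha>1$, gives
\begin{equation}\label{c1}
\|g^\flat\|_{C^1(J')}+k\|g^\sharp\|_\infty\to0\qquad(k\to\infty).
\end{equation}

\emph{Step 2: positivity.} We claim that
$\Omega=\|g^\sharp\|_{L^2(J')}+k^{-4}\|g^\flat\|_{W^{4,2}(J')}$, where $W^{4,2}$ is
the Sobolev space, satisfies
\begin{equation}\label{omega}
\Omega^2\le CK^{-2}E_{Km}^2+CK\,k^{-2\alpha-1}.
\end{equation}
We use Wiener's majorant argument\cite{shapiro}. If a signed measure $\sigma$
satisfies $|\sigma|\le\nu$ with $\nu$ finite, then for all $u_0$ and $\eta>0$
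\begin{equation}\label{wiener}
\int_{|u-u_0|\le\eta/2}|\hat\sigma|^2du\le2\int_{|u|\le\eta}|\hat\nu|^2du .
\end{equation}
Indeed, the triangle $(1-|u|/\eta)_+$ has a nonnegative Fourier transform. Writing
$|\hat\sigma|^2$ as a double integral then shows that
$\int(1-|u-u_0|/\eta)_+|\hat\sigma|^2du\le\int(1-|u|/\eta)_+|\hat\nu|^2du$.

Take $\eta=K^{-1/\alpha}/2$ and
\[
\nu(dx)=Q(x/k)\,(\mu+\mu_*)(dx),\qquad
Q(x)=\int_0^1(1-\cos tx)^2dt\asymp\min(1,x^4).
\]
Both $g^\sharp$ and $k^{-4}\,d^4g^\flat/du^4$ are transforms of signed measures
dominated by $C\nu$. On the Fourier side, multiplication by $Q(x/k)$ is a
superposition of translations by at most $2/k\le\eta$, of total weight 4. Apply
this to the first term of $\mu+\mu_*=(\mu-\mu_*)+2\mu_*$, and Plancherel's theorem
to the second:
\[
\int_{-\eta}^{\eta}|\hat\nu|^2du
\le C\int_{-2\eta}^{2\eta}g_m^2\,du+C\int_{\mathbb R}Q(x/k)^2L(x)^2dx
\le C\eta K^{-2}E_{Km}^2+Ck^{-2\alpha-1}.
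\]
The last step uses (\ref{low}), the inequality $u^{-1-q}\ge1$ on $(0,1]$, and
$L(x)\le C|x|^{-1-\alpha}$. Cover $J'$ by $C/\eta$ intervals of length $\eta$ and
apply (\ref{wiener}). The lower derivatives of $g^\flat$ are controlled by the
fourth one and by $|g^\flat|\le2$. This proves (\ref{omega}).

\emph{Step 3: a polynomial adapted to the error.} Introduce $\theta\in(0,\pi)$ by
$s=y_*(u)=\cos^2(\theta/2)$, and put
\[
H(\theta)=\frac{\chi(u)\,g_m(u)}{s(1-s)} ,
\]
extended to an even $2\pi$-periodic function. It splits as $H^\flat+H^\sharp$ along
with $g_m$, and the change of variable is a smooth diffeomorphism on $J'$. Let
$H_k$ be its de la Vall\'ee Poussin mean\cite{zygmund}. This is a convolution with
an even trigonometric polynomial of degree at most $k$ and $L^1$ norm at most 3,
which preserves all frequencies up to $\lfloor k/2\rfloor$. Therefore
\[
\|H-H_k\|_{L^2}\le4\|H^\sharp\|_{L^2}+Ck^{-4}\|H^\flat\|_{W^{4,2}}\le C\Omega .
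\]
Bernstein's inequality and (\ref{c1}) give
\[
\|H_k\|_{C^1}\le3\|H^\flat\|_{C^1}+Ck\|H^\sharp\|_\infty\to0 .
\]
Now $H_k(\theta)=p(s)$ for a polynomial $p$ of degree at most $k$. Define $F$ by
$F'(s)=s(1-s)p(s)$ and $F(0)=0$. Since $|ds/d\theta|=\sqrt{s(1-s)}$, for large $k$
we have $|p|\le1$ and $|F''|\le1/2$ on $[0,1]$. Furthermore
\[
s^2(1-s)^2\,\frac{dw}{d\theta}
=\frac{s^{3/2}(1-s)^{5/2}}{\alpha\,(\ln1/s)^{1+q/\alpha}}\le1,
\]
and consequently
\begin{equation}\label{approx}
\int|F'(y_*)-\chi g_m|^2dw\le C\Omega^2 .
\end{equation}

\emph{Step 4: use of the data.} The coefficients of $p$ in the Chebyshev
polynomials $T_j(2s-1)$ are at most 2 in modulus. The moduli of the coefficients of
$T_j(2s-1)$ in powers of $s$ add up to $T_j(3)\le6^j$. So those of $F$ add up to at
most $C6^k$. The degree of $F$ is at most $k+3\le\sqrt R$, and $\eps\le e^{-4k}$.
Hence (\ref{data}) gives
\[
\Big|\int[F(y_m)-F(y_*)]\,dw\Big|\le C\eps k6^k\le Ce^{-2k}.
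\]
By Taylor's formula $|F(y_m)-F(y_*)-F'(y_*)g_m|\le g_m^2/4$. Together with
(\ref{approx}) this yields
\[
\int\chi g_m^2\,dw\le Ce^{-2k}+\tfrac14E_m^2+C\Omega E_m
\le Ce^{-2k}+\tfrac12E_m^2+C\Omega^2 .
\]
Inserting (\ref{omega}) completes the proof. \done

\pf{Proof of Theorem 1} Fix $K\ge2K_0$ so large that $CK^{-2}\le1/16$ in
(\ref{mid}). Let $e_i$ be the maximum of $E_m^2$ over $nK^{-i}\le m\le nK^i$. As
long as $K^{i+1}\le\sqrt R$, Lemmas 3 and 4 give
\begin{equation}\label{iter}
e_i\le Ck^{-2\alpha-1}+\tfrac14e_{i+1}.
\end{equation}
We iterate from $i=0$ and bound the last $e_i$ by (\ref{data}). The result is
\[
E_n^2\le Ck^{-2\alpha-1}+CR^{-\gamma_0},\qquad\gamma_0=\ln2/\ln K .
\]
This is the first bound in (\ref{main}), with
$\gamma=\min\{1/4,\gamma_0/(2\alpha+1)\}$.

The squared $L^2$ distance of the smoothed densities is
$\pi^{-1}\int_0^\infty g_n^2e^{-h^2u^2}du\le Ch^{-1-q}E_n^2$. Use the
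Cauchy--Schwarz inequality on $|x|\le2\Lambda$, and (\ref{tail}) outside this
interval:
\[
V_h(Y_n,S)\le C\Lambda^{1/2}h^{-(1+q)/2}E_n+C\Lambda^{-\alpha}.
\]
This gives the second bound. For $q=-1$ the same computation holds with $h=0$ and
no factor involving $h$. \done

\section{Amplitudes and a sum rule}

The walk of Theorem 2 has the L\'evy exponents, but each statistic was allowed its
own scale. We now compare the scales of the two statistics measured in
Ref.~\cite{rv}. Since $s_{-1}=\Gamma(1+1/\alpha)/\pi$ and
$s_1=2\Gamma(1-1/\alpha)/\pi$, the dimensionless number $\Delta$ defined by
\begin{equation}\label{delta}
P_n(0)\,\av{|Z_n|}=\frac{2\,(1+\Delta)}{\pi\alpha\sin(\pi/\alpha)}
\end{equation}
vanishes for the stable law.

\head{Theorem 3} \textit{Let the walk pass the tests $q=-1$ and $q=1$ with the same
$n,\eps,R$ and arbitrary scales, and normalize $Y_n$ by the scale of the peak. If
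$\eps$ and $1/R$ are below a constant depending only on $\alpha$, then
\begin{equation}\label{two}
c\,d_{-1}(Y_n,S)^2-C(\eps+R^{-\gamma})\le\Delta\le
C\,d_{-1}(Y_n,S)^2+C(\eps+R^{-\gamma}).
\end{equation}}

Up to the error of the power laws, the L\'evy law thus minimizes the product
(\ref{delta}), and the excess measures the lack of collapse. If $|\Delta|\le\eps$
and $R^{-\gamma}\le\eps$, the logarithmic bound of Theorem 1 improves to
$d_{-1}\le C\sqrt\eps$.

\pf{Proof} We keep the notation of the previous section, with $q=-1$. The peak has
scale 1, and we call the scale of the first moment $a_1$. Then
$1+\Delta=a_1(1+O(\eps))$. Put $\delta=\eps+R^{-1/2}$ and
$\beta=2/\alpha\in(1,2)$, and define
\[
A(r)=r(1-r)^3,\qquad W(r)=(\ln1/r)^{-\beta},\qquad
D(s,u)=\int_{y_*(u)}^{s}A(r)\,[W(r)-u^{-2}]\,dr .
\]
The function $W$ is increasing and $W(y_*(u))=u^{-2}$. So $D\ge0$, which is the
usual rearrangement principle in pointwise form. With $F_1(s)=\int_0^sA\,dr$ and
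$F_2(s)=\int_0^sAW\,dr$ we have, for central $m$, the sum rule
\begin{equation}\label{sum}
\int_0^\infty D(y_m,u)\,du
=\int_0^\infty[F_2(y_m)-F_2(y_*)]\,du
+\int_0^\infty[F_1(y_*)-F_1(y_m)]\,\frac{du}{u^2}.
\end{equation}

The first term on the right depends only on the peak. Substituting $r=e^{-v}$ and
$v^{-\beta}=\Gamma(\beta)^{-1}\int_0^\infty e^{-tv}t^{\beta-1}dt$, we find
\[
F_2(s)=\int_2^\infty s^t\kappa(t)\frac{dt}t,\qquad
\kappa(t)=\frac1{\Gamma(\beta)}\sum_{i=0}^3(-1)^i\binom3i(t-2-i)_+^{\beta-1}
=O(t^{\beta-4}).
\]
The integral $\int y_m^t\,du$ decreases in $t$. For $2\le t\le\sqrt R/2$ we compare
$t$ with the neighbouring multiples of $1/m$, and (\ref{test}) gives
$\int(y_m^t-y_*^t)\,du=O(\eps+1/m)=O(\delta)$. For larger $t$ this integral is
bounded. Hence the first term is $O(\delta)$.

The second term depends only on the first moment at the horizons $2m,\dots,5m$,
since $F_1$ is a combination of $s^2,\dots,s^5$. Put
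$c_0=\int_0^\infty[F_1(1)-F_1(y_*)]u^{-2}du>0$. By (\ref{test}) and
(\ref{fourier}) the same integral with $y_m$ equals $a_1(c_0+O(\eps))$. Therefore
\begin{equation}\label{sum2}
\int_0^\infty D(y_m,u)\,du=c_0(a_1-1)+O\big((1+a_1)\delta\big).
\end{equation}

To bound $D$ from above, write its integrand as
\[
(AW)(r)-(AW)(y_*)-u^{-2}[A(r)-A(y_*)].
\]
The product $AW$ is Lipschitz on $[0,1]$ because $\beta<2$. Between $y_*(u)$ and
$y_m(u)$, Lemma 1 gives $|A'(r)|\le C(1-r)^2\le C(u^2+1/R)$. So
$D(y_m,u)\le Cg_m^2(1+R^{-1}u^{-2})$. Also
$\int g_m^2u^{-2}du\le\int(2-y_m-y_*)u^{-2}du\le C(1+a_1)$. The left side of
(\ref{sum2}) is thus at most $CE_m^2+C(1+a_1)/R$. For small $\delta$ this first
shows that $a_1\le C$. The right side of (\ref{sum2}) is then
$c_0\Delta+O(\delta)$, and the upper bound in (\ref{two}) follows on taking $m=n$.

For $u\in J$ the value $y_*(u)$ stays in a compact part of $(0,1)$, near which $A$
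and $W'$ are bounded below. Moreover $D(s,u)$ increases as $s$ moves away from
$y_*(u)$. Hence $D(s,u)\ge c\,(s-y_*(u))^2$ for $u\in J$ and $0\le s\le1$. For all
central $m$ we obtain
\[
\int_Jg_m^2\,du\le C(c_0\Delta+C\delta).
\]
Insert this in (\ref{ends}) and iterate as in (\ref{iter}). This gives
$E_n^2\le C(c_0\Delta+C\delta)+CR^{-\gamma_0}$, which is the lower bound in
(\ref{two}). \done

\section{Conclusions}

For independent symmetric steps, one L\'evy power law with $1<\alpha<2$ enforces
the L\'evy distribution, but only at a logarithmic rate, and we have found that
rate up to constants. At the BUX value $\alpha=3/2$, and for a wide range of
horizons, the largest possible $L^1$ deviation has order $(\ln1/\eps)^{-3/2}$.
Accurate exponents with a poor collapse, as seen in Ref.~\cite{rv}, therefore do
not by themselves indicate dependence between returns. The product
$P_n(0)\av{|Z_n|}$ is more informative. For $\alpha=3/2$ its L\'evy value is
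$8/(3\sqrt3\,\pi)\approx0.490$. Beyond the error terms of (\ref{two}), a larger
value signals a lack of collapse, and a smaller one excludes independent,
identically distributed symmetric steps.

The theorems concern expectation values, so sampling errors have to be included in
$\eps$. We have not optimized the exponent $\gamma$. We have also not computed the
constants, which pass through the compactness argument of Lemma 2. Their values
would be needed for a numerical test on the three decades available for the BUX.

\end{document}
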